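\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}

\title{The Inverse Stokes Problem with Prescribed Exponents\\ for an Ordinary Differential Equation of Order 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\def\a{{\underline a}}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\F{\mathcal F}
\def\E{\mathfrak E}
\def\e{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\maketitle

\begin{abstract}
Delabaere and Rasoamanana found a functional relation between the Stokes-Sibuya multipliers of $x^2\Phi''=P_m(x)\Phi$, where $P_m$ is a monic polynomial of degree $m$. We solve the converse problem for every $m\ge3$, with the exponents at $0$ and $\infty$ prescribed and with no genericity assumption. Apart from an explicit list of exceptions, every solution of the relation comes from infinitely many polynomials $P_m$ (up to the usual rescaling when $m$ is even). For each exception we give the exact number of polynomials. We also determine all isomonodromic deformations, and we disprove a formula conjectured for $m=4$.
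\end{abstract}

\section{Introduction}

The theory of Nevanlinna \cite{Nev} and Sibuya \cite{Sib} for the equation $\Phi''=P(x)\Phi$, with $P$ a polynomial, works in two directions. The Stokes multipliers satisfy a cyclic relation. Conversely, every nonzero solution of this relation comes, up to normalization, from a polynomial.

Delabaere and Rasoamanana \cite{DR} extended the first statement to
$$
\Phi''(x)=\frac{P_m(x,\a)}{x^2}\,\Phi(x),\qquad P_m(x,\a)=x^m+a_1x^{m-1}+\dots+a_m .
\leqno{(\E_m)}
$$
They expressed the product of the Stokes-Sibuya matrices through the monodromy at the origin, so that its trace is $-2\cos\pi p$, where $p^2=1+4a_m$. For $m=3$ they deduced a sufficient condition for a deformation to be isomonodromic. The present article is about the converse direction.

Much has since been learnt in the setting of meromorphic projective structures. After work of Allegretti and Bridgeland \cite{AB}, Gupta and Mj \cite{GM}, and Faraco and Gupta \cite{FG}, Ghosh and Gupta \cite{GG} determined the image of the monodromy map and proved that this map is a local biholomorphism. In these realization theorems the exponents are free. The monodromy fixes them only up to integer shifts, so one cannot tell from them whether given multipliers occur for a given $a_m$. The description of the fibres is also left open in \cite{GG}. With fixed exponents and no apparent singularity, S\'erandour \cite{Ser} proved that the monodromy map is a local biholomorphism.

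More is known in low degree through the Painlev\'e equations. For $m=3$ and $m=4$ the fibres correspond to poles of solutions of Painlev\'e II and IV, whose value distribution is studied for instance in \cite{St}. Masoero and Roffelsen \cite{MR} identified certain fibres for $m=4$ with the roots of the generalized Hermite and Okamoto polynomials. The Vorob'ev-Yablonskii polynomials play a similar role for the quartic oscillator \cite{BCG}, which is a special case of $(\E_6)$.

We give the size of every fibre, for all $m\ge3$ and all exponents (theorem \ref{main}). The obstructions come from elementary solutions, from the logarithm which is always present when $p=0$, and from two sporadic families with $m=4$ and $m=6$. Our tools have a long history. Logarithmic ends and their graphs go back to Nevanlinna and Elfving \cite{Nev,Elf}, and were applied to oscillators in \cite{EG,MR}. The insertion of lunes is Thurston's grafting, used for irregular singularities in \cite{GM,GG}. What we add is the control of both exponents in these constructions, and the classification of the cases where they fail.

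The main theorem is stated in section \ref{sec2}. Section \ref{sec3} relates $(\E_m)$ to circular polygons and reads the exponent at infinity from their angles. Section \ref{sec4} treats isomonodromic deformations. The finite fibres are counted in section \ref{sec5} and the infinite ones are constructed in section \ref{sec6}. Section \ref{sec7} gives two applications.

\section{The inverse problem for $(\E_m)$}\label{sec2}

\subsection{Stokes-Sibuya coefficients}

The variable $x$ lives on the universal covering of $\C^\star$, and $0\in\N$.

\begin{notation}
We put $Q=P_m/x^2$, $\e_k=(-1)^k$, $\omega^z=e^{2i\pi z/m}$ and $\omega.\a=(\omega a_1,\dots,\omega^ma_m)$. At infinity we write $\sqrt Q=S'+b/x+o(1/x)$, where $S=\frac2m x^{m/2}+\cdots$ contains only positive powers of $x$. Thus $b=b(\a)$ is a polynomial in $\a$, and $b=0$ for odd $m$. We choose $p=(1+4a_m)^{1/2}$ with $\re p\ge0$. The numbers $p$ and $b$ are the \emph{exponents}.
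\end{notation}

We use the following facts from \cite[\S2 and \S4]{DR}, valid for $m\ge1$. There is a solution $\Phi_0(x,\a)$, entire in $\a$, such that the solutions $Y_k=\omega^{-k/2}\Phi_0(\omega^kx,\omega^k.\a)$, $k\in\Z$, satisfy
\begin{equation}\label{asy}
Y_k=(-i)^k\omega^{-k\e_kb}\,x^{\frac12-\frac m4-\e_kb}\,e^{-\e_kS}\,(1+o(1))
\end{equation}
at infinity in closed subsectors of $\Sigma_k=\{|\arg x+2k\pi/m|<3\pi/m\}$, locally uniformly in $\a$. Their Wronskians are $W(Y_k,Y_{k+1})=-2i\omega^{\e_kb}$, and
\begin{equation}\label{rec}
Y_{k-1}=\sigma_kY_k-\omega^{-2\e_kb}\,Y_{k+1}.
\end{equation}
Here $\sigma_k=\omega^{1/2}C_k$, where $C_k$ is the Stokes-Sibuya coefficient of \cite{DR}. It is entire in $\a$, with $\sigma_{k+m}=\sigma_k$, $\sigma_{k+1}(\a)=\sigma_k(\omega.\a)$ and $b(\omega.\a)=-b(\a)$.

At the origin there is a fundamental system
$$
f_1=x^{\frac{1+p}2}g_1(x),\qquad f_2=x^{\frac{1-p}2}g_2(x)+\lambda f_1\log x,
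$$
with $g_1,g_2$ entire, $g_1(0)=1$, and $g_2(0)=1$ if $p\ne0$. One has $\lambda=0$ for $p\notin\N$ and $\lambda=1$ for $p=0$. For $p\in\N^\star$, $\lambda$ is a polynomial in $a_1,\dots,a_{m-1}$.

The operator $My(x)=-y(e^{2i\pi}x)$ on the space of solutions has determinant $1$, and $MY_k=Y_{k+m}$, $Mf_1=e^{i\pi p}f_1$. This gives the functional relation of \cite{DR} in the form
\begin{equation}\label{trace}
\Tr\mathfrak T=2\cos\pi p,\qquad
\mathfrak T=\prod_{k=0}^{m-1}\begin{pmatrix}\sigma_k&-\omega^{-2\e_kb}\\1&0\end{pmatrix}.
\end{equation}

\subsection{The main theorem}

For even $m$, changing the constant of integration in $S$ replaces $(\sigma_k)$ by $(t^{\e_k}\sigma_k)$ with $t\in\C^\star$. We write $\sigma\sim\sigma'$ for sequences related in this way. For odd $m$, $\sigma\sim\sigma'$ means $\sigma=\sigma'$.

\begin{defn}
A \emph{datum} is a solution $(\sigma,b,p)\in\C^{\Z/m\Z}\times\C\times\C$ of (\ref{trace}), with $\re p\ge0$, and with $b=0$ if $m$ is odd. Its \emph{fibre} is
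$$
\F=\{\a\in\C^m:\ 4a_m=p^2-1,\ \ b(\a)=b,\ \ \sigma(\a)\sim\sigma\}.
$$
The datum is
\begin{itemize}
\item \emph{apparent} if $\mathfrak T$ is scalar, in which case $p\in\N$ and $\mathfrak T=(-1)^pI$;
\item \emph{3-periodic} if $\sigma_k\sigma_{k+1}=\omega^{-2\e_kb}$ for all $k$;
\item \emph{reducible of sign $\eta=\pm1$} if $m$ is even, $\sigma\neq0$, and $\sigma_k=0$ whenever $\e_k=-\eta$.
\end{itemize}
\end{defn}

We put $\nu_n(j)=\binom{j+n-1}{n-1}$ for $j\in\N$, and $\nu_n(j)=0$ for $j\notin\N$.

\begin{thm}\label{main}
Let $m\ge3$ and let $(\sigma,b,p)$ be a datum.
\begin{enumerate}
\item If $\sigma=0$ then, with $j=p-\frac m2$,
$$
\#\F=\nu_m(j)\quad(m\text{ odd}),\qquad
\#\F=\nu_{m/2}\big(\tfrac j2+b\big)\,\nu_{m/2}\big(\tfrac j2-b\big)\quad(m\text{ even}).
$$
\item If $m=4$ and the datum is 3-periodic, then $\#\F=b^2+\frac34p^2-\frac13$.
\item $\F$ is empty in each of the following cases:
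\begin{enumerate}
\item the datum is apparent and $p=0$;
\item $m=6$, the datum is 3-periodic, $p=1$ and $b=\pm\frac12$;
\item the datum is reducible of sign $\eta$, and $-\eta b-\frac m4-\frac q2\notin\N$ for every allowed $q$. The allowed values are $q=\pm p$, except that only $q=p$ is allowed when $p\in\N^\star$ and the datum is not apparent.
\end{enumerate}
\item In all other cases $\F$ is infinite. It consists of isolated points if the datum is not apparent. It is a smooth complex curve, not necessarily connected, if the datum is apparent.
\end{enumerate}
\end{thm}

For $m\le2$ the exponents determine $\a$, and the multipliers are computed in \cite{DR}. For $m=4$, the numbers in parts 1 and 2 are the degrees of the generalized Hermite and Okamoto polynomials, in agreement with \cite{MR}.

Part 3(a) holds because $\lambda=1$ when $p=0$. The other parts are proved in the rest of this section and in sections \ref{sec4} to \ref{sec6}.

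\subsection{Configurations}

Given a datum, choose vectors $y_k$ in $V=\C^2$ which satisfy (\ref{rec}) and $\det(y_k,y_{k+1})=\omega^{\e_kb}$. There is a unique $M\in SL(V)$ with $My_k=y_{k+m}$ for all $k$, and $\Tr M=2\cos\pi p$. Let $w_k=[y_k]\in\PP(V)$. We call $(M,(w_k)_{k\in\Z})$, up to linear isomorphism, the \emph{configuration} of the datum. For an equation, one may take for $V$ the space of solutions and $w_k=[Y_k]$.

By (\ref{rec}) we have $w_k\ne w_{k+1}$, and $\sigma_k=0$ if and only if $w_{k-1}=w_{k+1}$. So $\sigma\ne0$ if and only if the $w_k$ take at least three values. The datum is apparent if and only if $M$ is scalar. It is 3-periodic if and only if $w_{k+3}=w_k$ for all $k$. In that case, for even $m$, the defining relations give $2b\in\Z$ and show that $b$ determines $\sigma$ up to $\sim$.

\begin{lem}\label{config}
If $(\sigma,b,p)$ and $(\sigma',b',p)$ have isomorphic configurations, then $b'-b\in\Z$. If moreover $b'=b$, then $\sigma'\sim\sigma$.
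\end{lem}

\begin{proof}
Using an isomorphism of determinant $1$, we get $y'_k=t_ky_k$ with $t_{k+m}=t_k$ and $t_kt_{k+1}=\omega^{\e_k(b'-b)}$. For even $m$ this forces $\omega^{m(b'-b)}=1$. If $b'=b$, then $t_k=t_0^{\e_k}$ and $\sigma'_k=t_0^{-2\e_k}\sigma_k$, with $t_0^2=1$ when $m$ is odd.
\end{proof}

\subsection{Elementary solutions}

\begin{lem}\label{zero}
If $m\ge2$ and $\sigma(\a)=0$, then $p\in\frac m2+\N$, and neither $Y_0$ nor $Y_1$ is proportional to $f_1$.
\end{lem}

\begin{proof}
By (\ref{rec}), $\e_kY_kY_{k+1}/W(Y_k,Y_{k+1})$ does not depend on $k$. Hence $x^{m/2-1}Y_0Y_1$ is single-valued, and it is bounded at infinity by (\ref{asy}). It has moderate growth at $0$, so it is a polynomial in $1/x$. Therefore $Y_0Y_1\sim cx^{1-m/2-j}$ at $0$, with $c\ne0$ and $j\in\N$, and this does not tend to $0$. On the other hand $f_1y\to0$ along rays for every solution $y$. So both $Y_0$ and $Y_1$ have a nonzero component on $f_2$, and $1-p=1-\frac m2-j$.
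\end{proof}

\begin{lem}\label{red}
If the datum of $\a$ is reducible of sign $+1$, then
$$
Y_0=x^{\frac{1+q}2}A(x)e^{-S},
$$
where $q$ is an allowed value and $A$ is a polynomial of degree $-b-\frac m4-\frac q2$ with $A(0)\ne0$.
\end{lem}

\begin{proof}
All the $Y_{2k}$ are proportional, so $Y_0$ is an eigenvector of $M$. It therefore has the stated form with $q=\pm p$, $A$ entire and $A(0)\ne0$. If $q=-p$ with $p\in\N^\star$, then $Y_0$ and $f_1$ are independent eigenvectors with the same eigenvalue, so the datum is apparent. Finally the sectors $\Sigma_{2k}$ cover all directions, so (\ref{asy}) shows that $A$ is a polynomial of the stated degree.
\end{proof}

The substitution $\a\mapsto\omega.\a$ changes the signs of $\eta$ and $b$. Lemma \ref{red} thus proves part 3(c), and we may assume from now on that reducible data have sign $+1$.

\section{Solutions of $(\E_m)$: geometric point of view}\label{sec3}

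\subsection{Basic notions}

A \emph{projective structure} on an oriented surface is an atlas of orientation preserving charts in $\PP^1$ with M\"obius transition maps. An equation $y''=Qy$ defines one. Its developing map $f$ sends $x$ to the line of solutions which vanish at $x$, and $Q=-\frac12\{f,x\}$, where $\{\,,\}$ is the Schwarzian derivative. For $(\E_m)$ we have $f(e^{-2i\pi}x)=Mf(x)$, and $f\to w_k$ along the bisector of $\Sigma_k$. If $\re p>0$, then $f\to[f_1]$ along rays ending at $0$.

A \emph{lune} of angle $\theta\le\infty$ is the strip $\{0\le\im\zeta\le\theta\}$ with the chart $e^\zeta$. Its two vertices lie at $\re\zeta=\pm\infty$. Its developing map omits the two values corresponding to the vertices.

\begin{defn}
A \emph{polygon} of exponent $p$ is a closed disc $\Pi$ with $N\ge1$ marked boundary points (the vertices), an interior point $o$, and a projective structure away from these points, subject to three conditions.
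\begin{itemize}
\item Each side develops injectively onto a circular arc with distinct endpoints.
\item Each vertex has a neighbourhood which is a \emph{corner}. This means that a projective coordinate $h$, infinite at the vertex, identifies it with the region between two half-lines in the universal covering of $\{R<|h|<\infty\}$. The directions of these half-lines differ by a positive number, the \emph{angle}.
\item A punctured neighbourhood of $o$ carries the structure defined near $0$ by an equation $y''=Qy$, with $Q=\frac{p^2-1}{4x^2}+O(1/x)$ meromorphic.
\end{itemize}
The polygon is \emph{plain} if the structure extends to $o$, which we then forget.
\end{defn}

On the universal covering of $\Pi\setminus\{o\}$ we number the vertices $v_k$, $k\in\Z$, clockwise. Let $\alpha_k$ be the angle at $v_k$ and $w_k$ the value of the developing map there. With the operator $M$ of the local equation at $o$, the $w_k$ form the configuration of $\Pi$.

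The \emph{completion} $\widehat\Pi$ is obtained by gluing a lune $H_k=\{\im\zeta_k\ge0\}$ of infinite angle to each side $v_kv_{k+1}$. The coordinate $e^{\zeta_k}$ is $0$ at $w_k$ and $\infty$ at $w_{k+1}$, and the $\zeta_k$ are chosen compatibly with the deck transformations.

The corner at $v_k$ and the adjacent parts of $H_{k-1}$ and $H_k$ make up a \emph{tract} $T_k$, which the continuation of $\zeta_{k-1}$ maps bijectively onto a half-plane $\{\re\zeta_{k-1}>R\}$. Both $e^{\zeta_{k-1}}$ and $e^{-\zeta_k}$ are infinite at $w_k$, so they are affinely related. Hence on $T_k$
\begin{equation}\label{tract}
\zeta_{k-1}+\zeta_k=-c_k+O(e^{-\zeta_{k-1}}),\qquad \im c_k=\alpha_k .
\end{equation}

\subsection{From polygons to equations}

The next proposition adapts Nevanlinna's uniformization theorem to our situation.

\begin{prop}\label{unif}
Let $\Pi$ be a polygon of exponent $p$ with $m\ge1$ vertices. There is a unique $\a\in\C^m$ such that $\widehat\Pi\setminus\{o\}$ is isomorphic to $\C^\star$ with the structure of $(\E_m)$, where $o$ corresponds to $0$ and $T_k$ contains the far part of the bisector of $\Sigma_k$. This equation has exponent $p$ and the same configuration as $\Pi$. If $m$ is even, then
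\begin{equation}\label{angle}
4\pi\re b=\sum_{k=1}^m\e_k\alpha_k .
\end{equation}
Conversely, every equation $(\E_m)$ comes from a polygon.
\end{prop}

\begin{proof}
\emph{Existence.} Let $D_k$ be the union of $H_k$ and the corner at $v_{k+1}$. Far out, in the coordinate $\zeta_k$, it is bounded by the negative real axis and by the curve $\{\zeta_{k+1}=-t\}$, $t\to+\infty$. By (\ref{tract}) this curve is $\zeta_k=t+\rho_k(t)$, with $\rho_k$ bounded and $\rho_k'=O(e^{-t})$. The map
$$
\psi_k(z)=z+\Big(1-\frac{\arg z}\pi\Big)\rho_k(|z|),\qquad |z|\ge R,\quad 0\le\arg z\le\pi,
$$
has differential $I+O(1/|z|)$. For large $R$ it is therefore a quasiconformal homeomorphism onto $D_k$ minus a bounded set. Moreover $\psi_k(t)$ and $\psi_{k+1}(-t)$ are the same point of $\widehat\Pi$.

Put $z=-\e_k\xi^{m/2}$ for $-2(k+1)\pi/m\le\arg\xi\le-2k\pi/m$. The $\psi_k$ then combine into a quasiconformal homeomorphism from a punctured neighbourhood of $\xi=\infty$ onto a neighbourhood of the end of $\widehat\Pi$. So the simply connected surface $\widehat\Pi$ is conformally $\C$. Let $x$ be a global coordinate vanishing at $o$.

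The complex dilatation of $\xi\mapsto x$ is $O(|\xi|^{-m/2})$, which is integrable against $|\xi|^{-2}$ times area. Under this condition, the Teichm\"uller-Wittich-Belinskii theorem \cite[Ch.~V, \S6]{LV} says that $x/\xi$ has a finite nonzero limit at infinity. After rescaling $x$ we get
\begin{equation}\label{zeta}
\zeta_k=-\tfrac4m\e_kx^{m/2}(1+o(1))
\end{equation}
on $D_k$. By (\ref{tract}) this remains true in a strictly larger sector, so it can be differentiated. Thus
$$
Q=-\tfrac12\{e^{\zeta_k},x\}=\tfrac14(\zeta_k')^2-\tfrac12\{\zeta_k,x\}=x^{m-2}(1+o(1)).
$$
Near $o$, the coordinate of the given local equation is $\phi(x)$, with $\phi(0)=0$ and $\phi'(0)\ne0$. Solutions correspond under $y\mapsto(\phi')^{-1/2}\,y\circ\phi$, which preserves $M$ and the exponent of each Frobenius solution. So $x^2Q$ is entire, with value $(p^2-1)/4$ at $0$, and it is a monic polynomial of degree $m$. Letting $x\to\infty$ along the bisector of $\Sigma_k$ gives $w_k=[Y_k]$.

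\emph{Uniqueness.} Another coordinate has the form $cx$. The polynomial stays monic only if $c^m=1$, and the numbering of the tracts is preserved only if $c=1$.

\emph{The angle formula.} The function $e^{\zeta_k}$ is a constant multiple of $Y_k/Y_{k+1}$. By (\ref{asy}),
$$
\zeta_k=-2\e_k(S+b\log x)+\gamma_k+o(1)
$$
for some constants $\gamma_k$, and (\ref{tract}) gives $\gamma_{k-1}+\gamma_k=-c_k$. For even $m$, the identity $\zeta_m(e^{-2i\pi}x)=\zeta_0(x)$ gives $\gamma_m-\gamma_0=-4i\pi b$. Therefore $\sum_{k=1}^m\e_kc_k=4i\pi b$, and we take imaginary parts.

\emph{The converse.} Given $(\E_m)$, put $\zeta_k=\log(Y_k/Y_{k+1})$, with branches compatible with the deck transformations. Then (\ref{zeta}) holds in closed subsectors of $\Sigma_k\cap\Sigma_{k+1}$, whose opening is $4\pi/m$. So $\zeta_k$ is univalent in the far part of a large subsector. For large $R$ its image contains the three half-planes $\{\im\zeta\ge R\}$ and $\{\pm\re\zeta\ge R\}$, and their preimages cover a neighbourhood of infinity as $k$ varies. Near the bisector of $\Sigma_k$ the sum $\zeta_{k-1}+\zeta_k$ has a finite limit. Hence for large $R$ the lunes $\{\im\zeta_k\ge R\}$ are disjoint and are separated by corners. Removing their interiors leaves a polygon.
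\end{proof}

We write $b(\Pi)$ for the exponent at infinity of the equation of $\Pi$. We say that $\Pi$ \emph{realizes} the datum $(\sigma,b,p)$ if it has $m$ vertices, exponent $p$, and the configuration of the datum. By lemma \ref{config}, in that case
\begin{equation}\label{crit}
b(\Pi)\in b+\Z,\quad\text{and the equation of $\Pi$ lies in $\F$ if }b(\Pi)=b .
\end{equation}
The last condition is automatic for odd $m$.

\begin{lem}\label{wide}
Fix $i,j$ with $|i-j|\ge2$. A family of polygons which contain lunes of unbounded angle joining $v_i$ to $v_j$ defines infinitely many equations.
\end{lem}

\begin{proof}
The tract $T_k$ is the component of the preimage of a small disc about $w_k$ which contains the far part of the bisector of $\Sigma_k$. Up to the choice of the disc, it depends only on the equation. So it suffices to fix $\Pi$ and to bound the angle $\theta$ of any lune joining $v_i$ to $v_j$ in the universal covering of $\widehat\Pi\setminus\{o\}$.

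In the coordinate $h=e^{\zeta_{i-1}}$, the horizontal lines of the lune develop onto half-lines. The limits of $\im\zeta_{i-1}$ along them at $v_i$ fill an interval of length $\theta$. The argument of $h$ varies by less than $\pi$ along a half-line avoiding $0$. So a line whose limit exceeds $\pi$ never leaves $H_{i-1}$, and cannot reach $T_j$. In the same way, by (\ref{tract}), a line whose limit is below $-\alpha_i-\pi$ never leaves $H_i$. Hence $\theta\le\alpha_i+2\pi$.
\end{proof}

\subsection{Some constructions}

We now describe vertices by their values $w_k$. We use two building blocks and two operations.

\emph{Triangles.} Three distinct points are, in the given order, the vertices of a plain polygon. It is one of the two discs bounded by the circle through them, and its angles are $\pi$.

\emph{Monogons.} Let $M\in SL(V)$ have trace $2\cos\pi p$, and let $Mw\ne w$. In a basis $(y,My)$ with $[y]=w$, the matrix of $M$ depends only on its trace. So $(M,w)$ is isomorphic to the pair $(M,w_0)$ of the equation $(\E_1)$ with exponent $p$. By proposition \ref{unif} there is a polygon with one vertex, exponent $p$ and operator $M$, whose side runs from $w$ to $Mw$.

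\emph{Attaching.} Suppose that $\Pi$ has a side from $A$ to $B$, and that $\Pi'$ is plain with vertices $A,u_1,\dots,u_r,B$. The two arcs between $A$ and $B$ bound a lune of angle $\theta_0+2\pi l$, where $\theta_0\in[0,2\pi[$ is determined and $l\in\N$ is arbitrary. Gluing $\Pi$, this lune and $\Pi'$ gives a polygon in which $u_1,\dots,u_r$ have been inserted between $A$ and $B$. We call $l$ the \emph{parameter}. Raising it by $1$ adds $2\pi$ to the angle at each end of the lune.

\emph{Branching.} Let $\Pi$ be plain and $p\in\N^\star$. Inside the corner at $v_k$, cut along a half-line from an interior point $o$ to $v_k$, and insert a lune of angle $2\pi(p-1)$. Near $o$ the developing map becomes $x^p$. We obtain a polygon of exponent $p$ with $M=(-1)^pI$ and the same vertices. The angle $\alpha_k$ has increased by $2\pi(p-1)$. Also $f(o)\ne w_k$, and no preimage of $w_k$ has been created.

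\begin{lem}\label{plain}
\begin{enumerate}
\item A cyclic sequence in $\PP^1$ which takes at least three values, and whose consecutive terms are distinct, is the sequence of vertices of a plain polygon.
\item Let $z_1,\dots,z_n\in\C$ be not all equal, and let $d\in\N$. There is a plain polygon with vertices $z_1,\infty,\dots,z_n,\infty$ whose developing map has exactly $d$ poles away from the vertices.
\end{enumerate}
\end{lem}

\begin{proof}
1. Some three consecutive terms are distinct. Delete the middle one. If three values remain, use induction and attach a triangle. Otherwise the deleted term differs from all the others, and we use a fan of triangles based at it.

2. For $n=2$, the triangles $(z_1,\infty,z_2)$ and $(z_2,\infty,z_1)$ are complementary half-planes. Join them along $[z_1,z_2]$ by a lune of angle $2\pi d$, which contains $d$ poles. For $n\ge3$ choose $z_i\ne z_{i+1}$. One of these two points can be deleted so that the remaining ones are not all equal. Delete it together with the vertex $\infty$ between them, and use induction. Then attach a quadrilateral $(z_i,\infty,z_{i+1},\infty)$ without poles. The attaching lune has a vertex at $\infty$, so it contains no pole.
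\end{proof}

\section{Isomonodromic deformations}\label{sec4}

\begin{notation}
We put $Lv=-\frac12v'''+2Qv'+Q'v$. This operator kills products of two solutions of $(\E_m)$. For $p\in\N^\star$, let $u_p\in\C[1/x]$ be the sum of the terms of degree $\le0$ in $x^{1-p}g_2^2$.
\end{notation}

The first part of the next theorem also follows from \cite{Ser,GG}. The deformation in the second part is the classical motion of a branch point, see \cite{CDF}.

\begin{thm}\label{iso}
Let $m\ge3$ and $\a\in\F$, with $\sigma\ne0$.
\begin{enumerate}
\item If the datum is not apparent, then $\a$ is isolated in $\F$.
\item If it is apparent, that is, if $p\in\N^\star$ and $\lambda=0$, then near $\a$ the fibre is a smooth curve. This curve is a trajectory of the polynomial vector field $\dot Q=Lu_p$.
\end{enumerate}
\end{thm}

\begin{proof}
The class of $\sigma$ is a point or a smooth locally closed curve, so $\F$ is analytic near $\a$. Let $\dot\a\ne0$ be a Zariski tangent vector, and let a dot denote the derivative along it. Then $\dot a_m=\dot b=0$ and $\dot\sigma_k=2\tau\e_k\sigma_k$ for some $\tau\in\C$, with $\tau=0$ for odd $m$. It follows that the functions $Z_k=\dot Y_k+\tau\e_kY_k$ satisfy (\ref{rec}). Therefore
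$$
v=\frac{Y_kZ_{k+1}-Z_kY_{k+1}}{W(Y_k,Y_{k+1})}
$$
does not depend on $k$. Replacing $k$ by $k+m$ shows that $v$ is single-valued.

By Cauchy's formula, (\ref{asy}) can be differentiated in $\a$. Since $\dot S=O(x^{m/2-1})$, the function $v$ is bounded at infinity. At $0$, Gronwall's lemma bounds the $Y_k$ by a power of $|x|$ on sectors, locally uniformly in $\a$, so $v$ has at most a pole. Thus $v\in\C[1/x]$.

There is a function $g$ with $Z_k=vY_k'+gY_k$ for all $k$. Substituting into $Z_k''=QZ_k+\dot QY_k$ gives $2g'=-v''$ and $Lv=\dot Q$. In particular $v\neq0$ and $Lv=O(1/x)$ at $0$. Now
\begin{equation}\label{ind}
Lx^n=-\tfrac12(n-1)\big((n-1)^2-p^2\big)x^{n-3}+O(x^{n-2}).
\end{equation}
So if a nonzero element of $\C[1/x]$ has image $O(x^{-2})$ under $L$, then $p\in\N^\star$ and its lowest term has degree $1-p$. This applies to $v$. Next,
$$
f_2^2=u_p+2\lambda x\log x+cx+O(x^2\log^2x)
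$$
for some constant $c$. From $L(f_2^2)=0$ and the derivative of (\ref{ind}) in $n$ at $n=1$, we get $Lu_p=-\lambda p^2x^{-2}+O(1/x)$. Subtract from $v$ the multiple of $u_p$ which has the same lowest term. By the remark following (\ref{ind}), the difference is zero. Hence $\lambda=0$ and $\dot Q$ is a multiple of $Lu_p$. This proves part 1, and shows that in part 2 the tangent space is contained in $\C\,Lu_p$.

It remains to see that $\dim_\a\F\ge1$ in part 2. The set $X=\{4a_m=p^2-1,\ \lambda=0\}$ has dimension at least $m-2$ at $\a$, and $M=(-1)^pI$ on it. Three of the points $w_0,\dots,w_{m-1}$ are distinct near $\a$. Send them to $0,1,\infty$. The other ones define a holomorphic map from a neighbourhood of $\a$ in $X$ to $(\PP^1)^{m-3}$. Its level set through $\a$ has dimension at least $1$ at $\a$. By lemma \ref{config} and the continuity of $b$, this level set lies in $\F$ near $\a$.
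\end{proof}

\section{The finite fibres}\label{sec5}

\subsection{Weighted trees}

\begin{defn}
Let $\kappa\in\{2,3\}$ and $\kappa p\in\N^\star$. A \emph{$\kappa$-tree} is a locally finite plane tree with $m$ ends, whose $m$ faces are numbered clockwise. Its vertices are alternately black and white, and its edges carry positive integer weights. The weights add up to $\kappa p$ at a distinguished black vertex, the \emph{root}, and to $\kappa$ at every other vertex. For even $m$, the \emph{charge} of a vertex is the sum of the signs $\e_k$ over its corners, where $k$ is the face containing the corner.
\end{defn}

A \emph{leaf} is a vertex of valence one other than the root. Its edge has weight $\kappa$, so its neighbour must be the root. Far along an end, all vertices have valence two and charge zero.

\begin{lem}\label{tree}
Consider the pairs $(\a,F)$, where $\a$ has exponent $p$, $F=f^\kappa$ is meromorphic on $\C$, and $f$ is the developing map in a coordinate for which $f(0)=0$ and $w_k^\kappa=1$ for all $k$. These pairs are in bijection with the isomorphism classes of $\kappa$-trees. For even $m$, the total charge of the tree is $4\re b$.
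\end{lem}

\begin{proof}
The function $F$ has a zero of order $\kappa p$ at $0$. Its other zeros and its poles have order $\kappa$, and it has no other critical points. A neighbourhood of infinity is covered by the $H_k$ and $T_k$, on which $f$ is a M\"obius function of an exponential. So the only transcendental singularities of $F^{-1}$ are the $m$ logarithmic ones over $1$ given by the tracts.

Consequently $G=F^{-1}([-\infty,0])$ is a locally finite plane graph, with the zeros as black vertices and the poles as white ones. It is connected, since $\PP^1\setminus\{1\}$ retracts onto $[-\infty,0]$. It has $m$ unbounded faces, one for each tract. Every other face is a bigon around a simple $1$-point. Collapse the bigons, and record as a weight the number of edges which have been merged. The result is a $\kappa$-tree.

The preimage of the unit circle cuts the plane into \emph{tiles}, one for each vertex. A tile is a cyclic covering of $\{|F|\le1\}$ or $\{|F|\ge1\}$. It has one side for each incident edge of $G$, and angles $\pi$. The tree determines $G$, and $G$ determines how the tiles are glued. So the tree determines $(\a,F)$, by the uniqueness in proposition \ref{unif}.

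Conversely, glue tiles according to a given $\kappa$-tree. The function $F^{1/\kappa}$ defines a projective structure away from the root, where it has the form $x^p$. Cut each end of the tree far out, at an edge of weight $1$. The tiles beyond a cut form an infinite lune. Indeed for $\kappa=2$ each of them is a lune of angle $\pi$, and for $\kappa=3$ each pair joined by an edge of weight $2$ is a lune of angle $2\pi$. The remaining tiles form a polygon, and proposition \ref{unif} provides $\a$. Each remaining corner in face $k$ contributes $\pi$ to $\alpha_k$, so (\ref{angle}) gives the last assertion.
\end{proof}

\subsection{Vanishing multipliers}

We prove part 1 of theorem \ref{main}. By lemma \ref{zero} we may assume that $j=p-\frac m2\in\N$. If $\sigma(\a)=0$, the same lemma gives a unique coordinate in which $w_0=1$, $w_1=-1$ and $[f_1]=0$. In it $M$ acts as multiplication by $(-1)^m$, so $f^2$ is meromorphic on $\C$. Conversely, $w_k^2=1$ for all $k$ implies $\sigma=0$. So we have to count $2$-trees.

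Such a tree consists of $m$ infinite chains issuing from the root, together with $j$ leaves distributed among the $m$ faces. There are $\nu_m(j)$ of them. Let $m$ be even. Then $M$ is scalar and acts on $Y_0$ by $(-1)^{m/2}e^{-2i\pi b}$, so $b$ is real. A leaf in face $k$ adds $2\e_k$ to the total charge: $\e_k$ at the leaf and $\e_k$ at the root. If $n$ leaves lie in even faces, then $4b=2n-2(j-n)$, that is, $n=\frac j2+b$. This gives the stated product.

\subsection{The 3-periodic data for $m=4$}

We prove part 2. Here $Mw_k=w_{k+1}$, so $M$ has order $3$ on $\PP(V)$ and $2\cos\pi p=\pm1$. Write
$$
3p=4+4\delta+3j,\qquad \delta\in\{0,1\},\quad j\in\Z,\quad j\ge-1-\delta .
$$
For an equation in $\F$, put $[f_1]$ at $0$, the other fixed point of $M$ at $\infty$, and $w_0$ at $1$. By lemma \ref{tree}, we have to count the $3$-trees of total charge $4b$ for which $w_{k+1}/w_k$ does not depend on $k$.

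Orient the edges away from the root. An edge of weight $\mu$ has \emph{type} $\mu \bmod 3$ if it starts at a black vertex, and $-\mu\bmod 3$ otherwise. Across an end of type $s$ we have $w_{k+1}/w_k=e^{-2i\pi s/3}$. So all four ends must have the same type. Apart from the root and the leaves, the vertices have weights $1+2$ or $1+1+1$. The type is preserved at the former and changes sign at the latter.

It follows that an infinite branch at the root has one end, two ends, or four ends grouped in two pairs. Adding the weights at the root modulo $3$ shows that the common type of the ends is $1+\delta$. So the first edge of a branch has weight $\mu=1+\delta$ if the branch has one or four ends, and $\mu=2-\delta$ if it has two. A chain from the root to a trivalent vertex contains $2l+\mu-1$ bivalent vertices. A chain between two trivalent vertices other than the root contains $2l$. In both cases $l\in\N$ is arbitrary.

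Put $u=b+\frac j2$, and let $n$ be the number of leaves in even faces. Adding up the charges gives the following table.
$$
\begin{array}{c|c|l|c}
\text{ends in each branch}&\text{leaves}&\multicolumn{1}{c|}{u}&\text{number of trees}\\ \hline
1,1,1,1&j&n&(n+1)(j-n+1)\\
2,1,1&j+\delta&n+1-\delta+l&2(n+1)\\
2,2&j+2\delta&j+2+l+l'&j+2\delta+1\\
4&j+1+\delta&j+2+\delta+l+l'+l''&2
\end{array}
$$
The last column is for given values of the parameters in the third. In the last three rows, the faces enclosed between two paired ends are taken to be odd. The trees in which they are even are obtained by shifting the numbering, which replaces $u$ by $u'=j-u$. For example, in the second row the root and the trivalent vertex have charge $1$ each before the leaves are added. The chain between them contributes $2(2l+1-\delta)$, and the leaves contribute $2(2n-j-\delta)$.

Any two 3-periodic data with $m=4$ and the same $p$ have isomorphic configurations, since the nonzero trace fixes the sign of $M$. The last row is never empty, so lemma \ref{config} gives $u\in\Z$ for our datum. If $0\le u\le j$, the table gives
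$$
\#\F=(u+1)(u'+1)+(u+\delta)(u+\delta+1)+(u'+\delta)(u'+\delta+1).
$$
Otherwise we may assume by symmetry that $u=j+1+t$ with $t\in\N$, and then
$$
\#\F=(j+\delta+1)(j+\delta+2)+(j+2\delta+1)\,t+(t-\delta)(t-\delta+1).
$$
Both expressions equal $b^2+\frac14(j+2)(3j+2+8\delta)=b^2+\frac34p^2-\frac13$.

\subsection{The 3-periodic data for $m=6$}\label{six}

These data are apparent. We show that for $p\in\N^\star$ the fibre is empty exactly in case 3(b).

Let $p=1$ and $\a\in\F$. Then $a_6=0$ and $\lambda=a_5=0$, so $Q$ is a polynomial. Send $w_0,w_1,w_2$ to the cube roots of unity. A translation of $x$ changes neither $b$ nor the configuration. Since $f$ has zeros in the infinite lunes, we may thus assume that $f(0)=0$, and apply lemma \ref{tree}.

The root now has total weight $3$, like the other vertices. The trivalent vertices of the tree correspond to the triangles of a triangulation of the hexagon of faces, and each triangle carries three distinct values $w_k$. As $w_k=w_{k+3}$, no long diagonal occurs. So the diagonals join either the three even faces or the three odd ones. In the first case the trivalent vertices have charges $3,1,1,1$, and all other charges are $0$ or $2$. Hence $b\ge\frac32$. In the second case $b\le-\frac32$. This proves 3(b).

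Conversely, start from the triangle $(w_0,w_2,w_4)$ and attach a triangle to each side. Here $\theta_0=0$, and with zero parameters the angles are alternately $3\pi$ and $\pi$. Varying the parameters, we get plain polygons with any $b(\Pi)\in\frac32+\N$. Branching at an odd vertex gives polygons which realize the datum, with any $b(\Pi)\in2-\frac p2+\N$. Exchanging the parities gives the opposite values. By (\ref{crit}) we have $b\in\frac p2+\Z$, so the only cases not reached are $(p,b)=(1,\pm\frac12)$ and $(2,0)$. The last one is realized by the double covering of the triangle $(w_0,w_1,w_2)$ branched at an interior point, whose six angles are equal.

\section{The infinite fibres}\label{sec6}

We prove part 4 of theorem \ref{main}, so the datum falls under none of parts 1 to 3. By theorem \ref{iso}, it suffices to show that $\F$ is infinite for a non apparent datum, and nonempty for an apparent one. In the apparent case $p\in\N^\star$.

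We call an index $k$ \emph{moving} if $Mw_k\ne w_k$. Since the $w_k$ take at least three values, a non apparent datum has a moving index.

\subsection{The $m$ odd case}

If the datum is apparent, take a plain polygon with vertices $w_0,\dots,w_{m-1}$ and apply branching. Then $\F\neq\emptyset$ by (\ref{crit}).

Otherwise let $k$ be moving. We may assume that $w_k,\dots,w_{k+m}$ take at least three values. Indeed, if they alternate between two values, then $w_{k+1}=w_{k+m}=Mw_k$, so $k+1$ is moving. Also $\sigma_{k+1}=\dots=\sigma_{k+m-1}=0$, so $\sigma_{k+m}\ne0$, and we can replace $k$ by $k+1$.

Take the monogon of exponent $p$ whose side runs from $w_k$ to $w_{k+m}$. Attach to it a plain polygon with vertices $w_k,\dots,w_{k+m}$, with an arbitrary parameter. All these polygons realize the datum, and $\F$ is infinite by lemma \ref{wide}.

\subsection{The $m$ even case}

\subsubsection{Reducible data}

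Put the common value of the $w_{2k}$ at $\infty$. By hypothesis $d=-b-\frac m4-\frac q2\in\N$ for an allowed $q$. We construct polygons which realize the datum, such that $f$ has $d$ poles away from $o$ and the vertices, and such that the solution corresponding to $\infty$ has exponent $\frac{1+q}2$ at $o$. Every lune $H_k$ has a vertex at $\infty$, so $Y_0$ then has exactly $d$ zeros in $\C^\star$, all simple. Lemma \ref{red} gives $b(\Pi)=b$.

If the datum is apparent, we may take $q=-p$, because passing from $p$ to $-p$ adds $p$ to $d$. Take the polygon of lemma \ref{plain}(2) with vertices $w_1,\infty,\dots,w_{m-1},\infty$, and apply branching at an even vertex. As $[f_1]=f(o)\ne\infty$, the exponent of $Y_0$ is $\frac{1-p}2$, as required.

If the datum is not apparent, then $q\notin-\N^\star$. Let $k$ be moving, so that $k$ is odd. We may assume that $w_k,w_{k+2},\dots,w_{k+m-2}$ are not all equal, since otherwise we can replace $k$ by $k+2$. By (\ref{rec}), $M$ acts on $y_0$ by $(-1)^{m/2}e^{-2i\pi b}=e^{i\pi q}$.

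Consider $(\E_2)$ with $a_1=-1-q$ and $4a_2=q^2-1$. Its solution $Y_0=x^{(1+q)/2}e^{-x}$ has no zeros and has eigenvalue $e^{i\pi q}$. Its index $1$ is moving. Otherwise both its multipliers would vanish, and lemma \ref{zero} would give $q\in-\N^\star$. A triple formed by $M$, an eigenline and a line which is not fixed is determined up to isomorphism by the eigenvalue. So proposition \ref{unif} provides a two-sided polygon without poles, with operator $M$ and successive vertices $w_k,\infty,w_{k+m}$.

To its side from $w_k$ to $\infty$, attach the polygon of lemma \ref{plain}(2) with vertices $w_k,\infty,\dots,w_{k+m-2},\infty$ and $d$ poles. Whatever its parameter, the attaching lune contains no pole. It joins $v_k$ to $v_{k+m-1}$, so $\F$ is infinite by lemma \ref{wide}.

\subsubsection{Data which are neither reducible nor apparent}

From now on there are nonzero multipliers of both parities. Call $(k,j)$ a \emph{pair} if $k$ is moving, $k<j<k+m$, $j-k$ is even and $\sigma_j\ne0$. The pair is \emph{good} if $w_k,\dots,w_{k+m}$, with $w_j$ deleted, take at least three values.

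\begin{lem}
There is a good pair, unless $m=4$ and the datum is 3-periodic.
\end{lem}

\begin{proof}
We first find a pair. Let $k$ be moving, and suppose that no pair starts with $k$. Then $\sigma_k\ne0$, while the other multipliers of that parity vanish. So $w_{k-1}\ne w_{k+1}=w_{k+m-1}=Mw_{k-1}$, and both $k-1$ and $k+1$ are moving. They are distinct modulo $m$. Hence the index of a nonzero multiplier of their parity, shifted by a multiple of $m$, forms a pair with one of them.

Now suppose that no pair is good, and let $(k,j)$ be a pair. The sequence with $w_j$ deleted alternates between two values, and $w_j$ is a third value. Hence
\begin{equation}\label{bad}
w_{j-2}=w_{j+1}=w_k,\qquad w_{j-1}=w_{j+2}=w_{k+m},
\end{equation}
and for $k<i<k+m$ we have $\sigma_i\ne0$ exactly when $|i-j|\le1$. In particular $(j-1,j+1)$ and $(j+1,j-1+m)$ are pairs. Applying the same conclusion to them gives $\sigma_{j+2}\ne0$ and $\sigma_{j-2}\ne0$. So $j+2=k+m$ and $j-2=k$, which means $m=4$. Relations (\ref{bad}) for the three pairs give $w_{i+3}=w_i$ for every $i$ modulo $4$.
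\end{proof}

Let $(k,j)$ be good. Take the monogon of exponent $p$ whose side runs from $w_k$ to $w_{k+m}$. Attach to it, with parameter $l$, a plain polygon with vertices $w_k,\dots,w_{k+m}$ with $w_j$ deleted. Then attach the triangle $(w_{j-1},w_j,w_{j+1})$ with parameter $l'$. The resulting polygon $\Pi_{l,l'}$ realizes the datum.

Both ends of the first lune have the parity of $k$, and both ends of the second have the other parity. By (\ref{angle}) and (\ref{crit}),
$$
b(\Pi_{l,l'})=b(\Pi_{0,0})+\e_k(l-l'),\qquad b(\Pi_{0,0})\in b+\Z .
$$
So $b(\Pi_{l,l'})=b$ has solutions with $l$ arbitrarily large, and $\F$ is infinite by lemma \ref{wide}.

\subsubsection{Apparent data which are not reducible}

It suffices to find plain polygons with vertices $w_0,\dots,w_{m-1}$ for which $b(\Pi)$ runs through a whole class modulo $\Z$. Indeed, branching at $v_0$ shifts all the alternating sums (\ref{angle}) by the same amount, and (\ref{crit}) then gives $\F\ne\emptyset$.

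Let $m=4$. The four points $w_k$ are distinct, with cross-ratio
$$
\frac{\det(y_0,y_1)\det(y_2,y_3)}{\det(y_1,y_2)\det(y_3,y_0)}=(-1)^pe^{2i\pi b}.
$$
The Weber equation $\Phi''=(x^2+2b')\Phi$ is apparent with exponents $1$ and $b'$. It has the same cross-ratio for all $b'\in b+\frac{p-1}2+\Z$. Proposition \ref{unif} gives the required polygons.

Let $m\ge6$, and read indices modulo $m$. There are non adjacent indices $j,j'$ of opposite parity with $\sigma_j\sigma_{j'}\ne0$. Otherwise the nonzero multipliers would all be among $\sigma_{i-1},\sigma_i,\sigma_{i+1}$ for some $i$. Then $w_{i+1}=w_{i+3}=\dots=w_{i+m-1}=w_{i-1}$, so $\sigma_i=0$ and the datum would be reducible.

We can also arrange that at least three values remain after deleting $w_j$ and $w_{j'}$. Suppose that only two values remain. They alternate, so
$$
w_{j-1}=w_{j+2}=w_{j'-1}=w_{j'+2}=A,\qquad w_{j+1}=w_{j'+1}=B,
$$
with $w_j,w_{j'}\notin\{A,B\}$. Then $\sigma_{j+1}\sigma_{j'+1}\ne0$, and we use $j+1,j'+1$ instead. The remaining values now include $A$, $w_j$ and $w_{j'}$, and also $B$ if $m\ge8$. So this fails only if $m=6$ and $w_j=w_{j'}$. That is the 3-periodic case, settled in \S\ref{six}.

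Take a plain polygon on the $m-2$ remaining vertices. Attach the triangles at $w_j$ and $w_{j'}$ with parameters $l$ and $l'$. By (\ref{angle}) and lemma \ref{config}, $b(\Pi)$ is a constant plus $\e_j(l'-l)$, so it runs through a whole class modulo $\Z$. This completes the proof of theorem \ref{main}.\qed

\section{Some applications}\label{sec7}

\subsection{Completeness of the functional relation}

For odd $m$ no rescaling is involved, and theorem \ref{main} describes the image of the multipliers themselves.

\begin{cor}
Let $m\ge3$ be odd and fix $a_m=(p^2-1)/4$. The map
$$
(a_1,\dots,a_{m-1})\mapsto(\sigma_0,\dots,\sigma_{m-1})
$$
is onto the hypersurface (\ref{trace}), with two exceptions. For $p=0$ it omits exactly the points where $\mathfrak T=I$. For $p\in\{\frac12,\frac32,\dots,\frac m2-1\}$ it omits exactly the origin.
\end{cor}

\subsection{Application when $m=4$}

In \cite[\S7.3.2]{DR} a closed formula in Gamma functions is conjectured for $C_0(a_1,a_2,0,a_4)$. It depends only on $a_4$ and on $a_2-\frac14a_1^2=2b$. For $a_4=0$ the equation is Weber's. For every other $a_4$, no formula of this kind exists.

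\begin{cor}
Fix $a_4\ne0$. Then $C_0(a_1,a_2,0,a_4)$ is not a function of $a_2-\frac14a_1^2$ alone.
\end{cor}

\begin{proof}
Suppose that it is. The plane $\{(a_1,a_2,0,a_4)\}$ is invariant under $\a\mapsto\omega.\a$, so on it all the $\sigma_k$ depend on $b$ alone. Each parabola on which $b$ is constant then lies in one fibre. By theorem \ref{main}, $p\in\N^\star$ and $\lambda$ vanishes on the whole plane. Since $a_4\ne0$, we have $p\ge2$.

Write $g_2=\sum B_kx^k$, with $B_0=1$ and $B_k=0$ for $k<0$. The Frobenius recursion reads
$$
k(k-p)B_k=a_2B_{k-2}+a_1B_{k-3}+B_{k-4}\quad(0<k<p),
$$
and $p\lambda=a_2B_{p-2}+a_1B_{p-3}+B_{p-4}$. Write $p=3r+2s$ with $r,s\in\N$. The coefficient of $a_1^ra_2^s$ in $\lambda$ is a nonempty sum of terms, all of sign $(-1)^{r+s-1}$. So $\lambda$ does not vanish identically, a contradiction.
\end{proof}

\end{document}
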